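\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\hP}{\hat P}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Bi-superHamiltonian extensions of semisimple multicomponent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that every semisimple bi-Hamiltonian structure with $m$ bosonic fields and a hydrodynamic leading term has exactly $2^m$ regular bi-superHamiltonian extensions up to super Miura transformations, whatever its dispersion. Each canonical coordinate can carry one fermion and no more. All bi-Hamiltonian flows and recursion relations extend uniquely, and the corresponding modified super systems are obtained.
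\end{abstract}

\section{Introduction}

Local bi-superHamiltonian systems have been studied since the discovery of the super Korteweg--de Vries (KdV) equation \cite{K,GO}. Yaz{\i}c{\i}, O\u{g}uz and O\u{g}uz \cite{YOO} obtained a multicomponent version by giving sufficient conditions for a third order operator, linear in the fields, to form a Hamiltonian pair with a constant one. Other multicomponent constructions use energy dependent Schr\"odinger operators \cite{AF}, algebras attached to linear operators \cite{Bal,Xu}, or Drinfeld--Sokolov reduction of Lie superalgebras \cite{Suh,CS}. Each starts from a particular algebraic structure or Lax operator. The super tau-covers of \cite{LWZ} are more general but serve another purpose: their odd variables are dual to the fields and do not enter the even flows of those fields. On the bosonic side there is a complete theory, in which semisimple bi-Hamiltonian structures are classified by their leading term and their central invariants \cite{DLZ,LZ,CPS}.

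Here we determine which of these structures admit fermions, and in how many ways. The operators may depend nonlinearly on the fields and may contain dispersive terms of all orders. We show that the regular extensions, defined below, correspond exactly to the subsets of the set of canonical coordinates. This applies in particular to the Dubrovin--Zhang hierarchy of every semisimple Frobenius manifold, which is bi-Hamiltonian by \cite{LWZ2}. The systems of \cite{YOO} are the algebra-valued versions of the simplest case, with one boson and one fermion. To our knowledge neither the existence nor the classification was known in this generality.

We first extract from the graded Jacobi identity the leading terms of the operators, and then show that the higher terms are unobstructed and unique. The second step uses the $\lambda$-complex of Liu and Zhang \cite{LZ} and adapts to fermions the filtrations of Carlet, Posthuma and Shadrin \cite{CPS}. Section 2 defines the operators, states the main theorem and finds the admissible fermions. Section 3 solves the Jacobi identity to all orders. In section 4 we derive the super hierarchies, compare them with the known ones and give a coupled example in closed form. Section 5 treats the modified systems.

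\section{The super Hamiltonian operators}

The bosonic fields $u^1,\dots,u^m$ range over a simply connected domain $U\subset\mathbb C^m$ on which $u^i\ne u^j$ for $i\ne j$. The fermionic fields form a column $\xi=(\xi_a)_{a=1}^n$. Their duals $\theta_i$ and $\eta_a$ are odd and even, respectively. A prime or $\partial$ denotes the $x$-derivative, $\partial_j=\partial/\partial u^j$, and there is no summation convention. Let $\cA$ be the algebra of differential polynomials in all these variables with coefficients holomorphic on $U$, and let $\cF=\cA/\partial\cA$. A monomial has three gradings:
\begin{itemize}
\item $p$, the number of factors $\theta$ and $\eta$, with or without derivatives;
\item $k$, the number of factors $\xi$ and $\eta$, counted in the same way;
\item the degree $d$, with $\deg\partial=1$, $\deg u=\deg\theta=0$, $\deg\xi=-\frac12$, $\deg\eta=\frac12$.
\end{itemize}
Our brackets and flows preserve parity, so in $\cF$ we keep only even $k$. For fixed $p$ the degree is bounded below, and each degree contains finitely many monomials because $\xi$ is odd. We allow formal series in $d$, which is the expansion in dispersion. The pair $(d,k)$ is called the \emph{type}, and types are ordered lexicographically.

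Elements of $\cF$ with $p=0,1,2$ are Hamiltonians, vector fields and bivectors. The flow $u^i_t=X^i$, $\xi_{a,t}=Y_a$ is written $\int(\sum X^i\theta_i-\sum Y_a\eta_a)$. For a $p$-vector $F$ the Schouten bracket is $[F,G]=[F,G]_b+[F,G]_f$, where, with left derivatives,
\begin{align*}
[F,G]_b&=\sum_i\int\Big(\frac{\delta F}{\delta\theta_i}\frac{\delta G}{\delta u^i}+(-1)^p\frac{\delta F}{\delta u^i}\frac{\delta G}{\delta\theta_i}\Big),\\
[F,G]_f&=\sum_a\int\Big(\frac{\delta F}{\delta\xi_a}\frac{\delta G}{\delta\eta_a}+(-1)^p\frac{\delta F}{\delta\eta_a}\frac{\delta G}{\delta\xi_a}\Big).
\end{align*}
This is the usual bracket \cite{LZ} for the even variables $(u,\eta)$ and the odd variables $(\theta,\xi)$. A bivector $P$ encodes a super skew-symmetric operator, and $[P,P]=0$ is its graded Jacobi identity \cite{M,O}. The flow of a Hamiltonian $H$ is $-[P,H]$. Degrees add under the bracket. The values of $k$ add under $[\ ,\ ]_b$, and add and drop by two under $[\ ,\ ]_f$. Thus the terms with $k>0$ form an ideal $\cI$. The part of $F$ with $k=0$ is called its \emph{body}.

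A \emph{semisimple bi-Hamiltonian structure} is a pair of bivectors $P_1,P_2$ with $k=0$, $d\ge1$ and $[P_a,P_b]=0$, such that the degree one part of $P_2-\lambda P_1$ is
\begin{equation}\label{P0}
P^0_\lambda=\frac12\sum_i\int t_i\theta_i\Big(f^i\theta_i'+\sum_{j}\gamma_{ij}u^j_x\theta_j\Big),\qquad t_i=u^i-\lambda .
\end{equation}
Here the $f^i(u)$ vanish nowhere, $\gamma_{ij}=f^i\partial_i\log f^j$ for $i\ne j$, and $\gamma_{ii}=0$. Every Dubrovin--Novikov pencil with distinct nonconstant eigenvalues takes this form when the eigenvalues are used as coordinates \cite{DLZ,CPS}. They are called canonical coordinates.

The bivector (\ref{P0}) defines an odd derivation $D$, commuting with $\partial$ and satisfying $D^2=0$, by $Du^i=\delta P^0_\lambda/\delta\theta_i$ and $D\theta_i=\delta P^0_\lambda/\delta u^i$. Explicitly,
\begin{align}
Du^i&=\alpha_iu^i_x+t_i\beta_i,\label{Du}\\
D\theta_j&=\tfrac12\sum_l\partial_j(t_lf^l)\theta_l\theta_l'-\tfrac12\sum_lt_l\gamma_{lj}(\theta_l\theta_j)'+\cdots,\label{Dth}
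\end{align}
where each omitted term has a factor $u^r_x$, and
\begin{align*}
\alpha_i&=\tfrac12f^i\theta_i+\tfrac12\sum_j(u^i-u^j)\gamma_{ji}\theta_j,\\
\beta_i&=f^i\theta_i'+\tfrac12(f^i)'\theta_i+\tfrac12\sum_j(\gamma_{ij}u^j_x-\gamma_{ji}u^i_x)\theta_j .
\end{align*}
A combination like $\alpha_i$ is also used in \cite{CKS}. We write $D=D_2-\lambda D_1$, so that $\beta_i=D_1u^i$.

Let $\hP_1,\hP_2$ be bivectors with $d\ge1$, $[\hP_a,\hP_b]=0$ and bodies $P_1,P_2$. The part of type $(1,2)$ of $\hP_2-\lambda\hP_1$ has the form
\begin{equation}\label{Q}
Q_\lambda=\int\Big(\tfrac12\eta^Th\eta+\eta^TA\xi-\tfrac12\xi^TB\xi\Big).
\end{equation}
Here $h=h_2(u)-\lambda h_1(u)$ is a symmetric matrix, $B$ is a skew-adjoint operator quadratic in $\theta$, and
\[
A=a\partial+b,\qquad a=\sum_ja^j\theta_j,\qquad b=\sum_jb^j\theta_j'+\sum_{j,l}b^j_lu^l_x\theta_j ,
\]
with matrix coefficients depending on $u$ and $\lambda$. We call the pair a \emph{super extension} of $(P_1,P_2)$ if $h_1$ is invertible on $U$. It is \emph{regular} if $\det h$ has no root $\lambda$ independent of $u$. This is the fermionic counterpart of the nonconstant eigenvalues in (\ref{P0}). Without it one could add any number of free fermions with $h=c-\lambda$, for arbitrary constants $c$.

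A \emph{super Miura transformation} is a parity preserving substitution
\[
u^i\mapsto u^i+F^i,\qquad \xi\mapsto G(u)\xi+\Phi,\qquad \deg F^i\ge0,\quad\deg\Phi\ge-\tfrac12,
\]
where $G$ is invertible and the terms of $F^i$ and $\Phi$ of the lowest allowed degree are at least quadratic in $\xi$. It is \emph{fermionic} if $F^i=0$ at $\xi=0$. Such a transformation fixes the body and replaces $h$ by $GhG^T$. If $Y\in\cI$ is a vector field with $d\ge0$ and no term of type $(0,2)$ containing $\eta$, then $\exp[Y,\cdot\,]$ is a fermionic transformation with $G=1$.

\begin{theorem}\label{main}
Let $(P_1,P_2)$ be a semisimple bi-Hamiltonian structure with $m$ components.
\begin{itemize}
\item[(a)] For every super extension there are a subset $S\subset\{1,\dots,m\}$ and a polynomial $q$ with constant coefficients such that
\[
\det(h_2-\lambda h_1)=\det h_1\cdot q(\lambda)\prod_{i\in S}(u^i-\lambda).
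\]
In particular, a regular extension has $n=|S|\le m$ fermions.
\item[(b)] Every subset $S$ occurs for some regular extension.
\item[(c)] Two regular extensions are related by a fermionic Miura transformation if and only if they have the same $S$.
\end{itemize}
\end{theorem}

So there are exactly $2^m$ classes of regular extensions, counting the trivial one. The set $S$ is the only invariant to be added to those of the body. We examine the two operators in turn.

\medskip\noindent
i) \emph{The first operator.} Put $E=\frac12\int\eta^T\eta$. The map $[E,\cdot\,]$ is induced by the odd derivation $\xi\mapsto\eta$. The odd derivation $\sigma:\eta\mapsto\xi$, extended to commute with $\partial$, has anticommutator $k$ with it. Also $\sigma$ anticommutes with $[P,\cdot\,]$ for any bivector $P$ with $k=0$. Therefore
\begin{equation}\label{exact}
[E,\cdot\,]\ \text{ and }\ [P+E,\cdot\,]\ \text{ are exact on }\cI\text{ whenever }[P,P]=0 .
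\end{equation}

\begin{lemma}\label{darboux}
Let $\hP$ satisfy $[\hP,\hP]=0$ and have $d\ge1$, body $P$ and $h=1$. A fermionic Miura transformation with $G=1$ carries $\hP$ to $P+E$.
\end{lemma}

\begin{proof}
Let $\mu$ be the number of factors $\xi$ minus the number of factors $\eta$. The pairs $(d,\mu)$ add under the bracket; in this proof we order them lexicographically. Write $\hP=P+E+R$ and let $R_0$ be the lowest part of $R\in\cI$. Its pair $(d,\mu)$ exceeds the pair $(1,-2)$ of $E$. The part $(d+1,\mu-2)$ of $[\hP,\hP]=0$ reads $[E,R_0]=0$. By (\ref{exact}), $R_0=[E,Y]$, where $Y\in\cI$ has the pair $(d-1,\mu+2)>(0,0)$. The map $\exp[-Y,\cdot\,]$ removes $R_0$ and adds only higher terms. The iteration converges because each degree contains finitely many monomials.
\end{proof}

\noindent
ii) \emph{The second operator.} Extend $D$ to the fermions by
\begin{equation}\label{Dxi}
D\xi=h\eta+A\xi,\qquad D\eta=-A^*\eta-B\xi ,
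\end{equation}
so that $\int DF=[P^0_\lambda,\int F]+[Q_\lambda,\int F]_f$. The part of type $(2,2)$ of the Jacobi identity for $\hP_2-\lambda\hP_1$ is $[P^0_\lambda,Q_\lambda]+\frac12[Q_\lambda,Q_\lambda]_f=0$. Its terms in $\eta\eta$, $\eta\xi$ and $\xi\xi$ give
\begin{gather}
Dh=Ah+hA^*,\label{J1}\\
DA-A^2=hB,\label{J2}\\
\int\big(\tfrac12\xi^T(DB)\xi-(B\xi)^TA\xi\big)=0,\label{J3}
\end{gather}
where $D$ acts on the coefficients of the operators.

We also need the terms of degree two that contain one $\xi$, three $\eta$ and no $\theta$. Let $P^{(4)}$ be the part of the pencil of degree one with two $\xi$ and two $\eta$, and put $w_j=\frac12\eta^T(\partial_jh)\eta$. Setting $u$ constant in these terms, we obtain
\begin{equation}\label{J4}
\sum_j\int\eta^T\big(a^jw_j\xi'+b^jw_j'\xi\big)+\int(h\eta)^T\frac{\delta P^{(4)}}{\delta\xi}=0 .
\end{equation}
The first sum comes from $\frac12[Q_\lambda,Q_\lambda]_b$.

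\begin{proof}[Proof of Theorem \ref{main}(a)]
The coefficient of $\theta_j'$ in (\ref{J1}) is $t_jf^j\partial_jh=b^jh+h(b^j-a^j)^T$. Hence
\[
t_jf^j\partial_j\log\det h=\operatorname{tr}(2b^j-a^j)
\]
has no poles in $\lambda$. Restrict to an open set where the roots of $\det h$ are holomorphic and have constant multiplicities. The residue at a root $\rho$ gives $(u^j-\rho)\partial_j\rho=0$ for every $j$. So $\rho$ is a constant or one of the $u^i$. It remains to show that a root $u^i$ is simple, since the formula then extends to $U$ by analyticity.

Put $t=t_i$. Near a generic point of the hypersurface $t=0$, a change $\xi\mapsto G(u,\lambda)\xi$ brings $h$ to $\diag(t^{\kappa_1},\dots,t^{\kappa_n})$. To see this, divide $h$ by the highest power of $t$ that divides all its entries, split off a vector whose square is nonzero on $t=0$, and repeat. For each fixed $\lambda$ this is a point transformation that preserves the body, so (\ref{J1}) and (\ref{J4}) still hold.

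Suppose $\kappa=\kappa_c\ge1$. The entry $cc$ of (\ref{J1}) is
\[
\kappa t^{\kappa-1}(\alpha_iu^i_x+t\beta_i)=\kappa t^{\kappa-1}a_{cc}u^i_x+t^\kappa(2b_{cc}-a_{cc}').
\]
Its lowest order in $t$ and its coefficient of $\theta_i'$ give
\begin{equation}\label{ab}
a^i_{cc}=\tfrac12f^i,\qquad b^i_{cc}=\tfrac14(2\kappa+1)f^i\qquad\text{at }t=0 .
\end{equation}
In (\ref{J4}) keep only $\xi_c$ and $\eta_c$. The last integral is divisible by $t^\kappa$, and the first sum equals
\begin{equation}\label{anomaly}
\tfrac12\kappa t^{\kappa-1}\big(a^i_{cc}-\tfrac23b^i_{cc}\big)\int\eta_c^3\xi_c' .
\end{equation}
Thus $3a^i_{cc}=2b^i_{cc}$ at $t=0$, and (\ref{ab}) gives $\kappa=1$.

Now suppose $\kappa_c=\kappa_e=1$ with $c\ne e$. In (\ref{J4}) set $t=0$ and keep only $\eta_c,\eta_e,\xi_e$. Then $h\eta=0$, and the only nonzero $w_j$ is $w=w_i=\frac12(\eta_c^2+\eta_e^2)$. Varying $\xi_e$ gives
\[
-\big(w(a^i_{ce}\eta_c+a^i_{ee}\eta_e)\big)'+w'(b^i_{ce}\eta_c+b^i_{ee}\eta_e)=0 .
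\]
The coefficient of $\eta_c^2\eta_e'$ is $-\frac12a^i_{ee}=-\frac14f^i\ne0$, a contradiction. Hence $\sum_c\kappa_c=1$.
\end{proof}

In a regular extension the eigenvalues $u^i$, $i\in S$, are distinct. The eigenvectors are therefore orthogonal and non-isotropic for $h_1$. Since $U$ is simply connected, they can be normalized holomorphically. By this change of frame and Lemma \ref{darboux} we may label the fermions by $i\in S$ and assume
\begin{equation}\label{normal}
\hP_1=P_1+E,\qquad h=\diag(t_i)_{i\in S}.
\end{equation}
Then $A$ and $B$ do not depend on $\lambda$.

\begin{lemma}\label{lead}
Under (\ref{normal}), equations (\ref{J1})--(\ref{J3}) have exactly one solution. It is $Q_\lambda=Q-\lambda E$, where $Q=\sum_{i\in S}Q_i$, $\phi_i=D_1\alpha_i$ and
\begin{equation}\label{Qi}
Q_i=\int\Big(\tfrac12u^i\eta_i^2+\eta_i\big(\alpha_i\xi_i'+\tfrac12(\alpha_i'+\beta_i)\xi_i\big)-\tfrac12\phi_i\xi_i\xi_i'\Big).
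\end{equation}
For this solution $D^2=0$ on $\cA[\lambda]$.
\end{lemma}

\begin{proof}
By (\ref{Du}), equation (\ref{J1}) holds for all $\lambda$ if and only if $A=\frac12\diag(\beta_i)+\tilde A$, where $\tilde A$ is skew-adjoint and
\begin{equation}\label{comm}
\tilde Ah_2-h_2\tilde A=\diag(\alpha_iu^i_x).
\end{equation}
For $i\ne j$ the leading coefficient of $\tilde A_{ij}$ is annihilated by $u^j-u^i$, so $\tilde A_{ij}=0$. The diagonal entries give $\tilde A_{ii}=\alpha_i\partial+\frac12\alpha_i'$.

Drop the index $i$. Applying $D$ to $Dt=\alpha t'+t\beta$ gives
\[
(D\alpha-\alpha\alpha')t'+t(D\beta-\alpha\beta')=0 .
\]
So $D\alpha-\alpha\alpha'$ vanishes at $\lambda=u^i$. It is linear in $\lambda$, and hence
\begin{equation}\label{curv}
D\alpha-\alpha\alpha'=t\phi,\qquad D\beta-\alpha\beta'=-t'\phi .
\end{equation}
With $\omega=\frac12(\alpha'+\beta)$ we have $A=\alpha\partial+\omega$ and $A^2=\alpha\alpha'\partial+\alpha\omega'$. Then (\ref{curv}) gives $DA-A^2=t(\phi\partial+\frac12\phi')$. Thus (\ref{J2}) holds exactly for $B=\diag(\phi_i\partial+\frac12\phi_i')$.

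The integrand of (\ref{J3}) is now a sum of terms $-\frac12(D\phi-\alpha\phi'+2\omega\phi)\xi\xi'$. Applying $D$ to the first equation of (\ref{curv}) shows that $t(D\phi-\alpha\phi'+2\omega\phi)=0$, so (\ref{J3}) holds. Finally, (\ref{J1}) and (\ref{J2}) say that $D^2\xi=0$, and then $0=D^2(D\xi)=tD^2\eta$.
\end{proof}

\section{The graded Jacobi identity to all orders}

Fix $S$, and let $D=D_2-\lambda D_1$ be given by Lemma \ref{lead}. Write $d_1,d_2$ for the induced differentials on $\cF$. They raise $p$ and $d$ by one. They preserve, for each $i\in S$, the number $k_i$ of factors $\xi_i,\eta_i$. We call a monomial \emph{mixed} if at least two of the $k_i$ are positive. By (\ref{exact}), $d_1$ is exact on $\cI$.

\begin{proposition}\label{vanish}
Let $R\in\cI$ be a $p$-vector of type $(d,k)$, with $p\le3$ and $d_1R=d_2R=0$. If $(p,d,k)=(3,2,4)$, assume also that all its monomials are mixed. Then $R=d_2d_1W$ for a $(p-2)$-vector $W$ of type $(d-2,k)$. In particular, $R=0$ if $p\le1$.
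\end{proposition}

\begin{proof}
Fix the numbers $k_i$, with $k$ even and positive. We first show that the cohomology $H^p_d(\cA[\lambda],D)$ vanishes for $p\le4$, except possibly for unmixed monomials with $(p,d,k)=(4,2,4)$. All filtrations below are finite in each bidegree $(p,d)$, so it suffices to prove this on some page of the spectral sequence.

\emph{Step 1.} Let $N$ count the factors $\partial^su^j$ with $s\ge1$ and $\partial^s\xi_j$ with $s\ge0$, and filter by $N+p$. We have $D=\Delta_{-1}+\Delta_0+\cdots$, where $\Delta_r$ changes $N$ by $r$, and
\[
\Delta_{-1}=\sum_jt_j\delta_j,\qquad
\delta_j=f^j\sum_{s\ge1}\theta_j^{(s+1)}\frac{\partial}{\partial(\partial^su^j)}+\sum_{s\ge0}\eta_j^{(s)}\frac{\partial}{\partial\xi_j^{(s)}} .
\]
The last sum is absent for $j\notin S$. Let $K_j$ be the set of variables paired by $\delta_j$, namely $\partial^su^j$ and $\theta_j^{(s+1)}$ for $s\ge1$, and all $\xi_j^{(s)},\eta_j^{(s)}$. On monomials of positive degree in $K_j$ the Koszul differential $\delta_j$ has a contracting homotopy $\sigma_j$, which anticommutes with the other $\delta_l$. On monomials involving both $K_i$ and $K_j$, the operator $(\sigma_i-\sigma_j)/(u^i-u^j)$ contracts $\Delta_{-1}$. This settles the mixed case.

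Let $k=k_i$ from now on. Only monomials free of all $K_j$, $j\ne i$, contribute. On them $\Delta_{-1}=t_i\delta_i$, and $\delta_i$ is exact. So the first page is $Z=\ker\delta_i$, taken at $\lambda=u^i$. Its differential is $\pi\Delta_0$, where $\pi$ sets $\lambda=u^i$ and sets the variables in $K_j$, $j\ne i$, to zero.

\emph{Step 2.} Filter $Z$ by the number $\nu$ of factors $\theta_j,\theta_j'$ with $j\ne i$. By (\ref{Du}), $\pi\Delta_0u^i=0$, and $\pi\Delta_0u^j$ has $\nu=1$ for $j\ne i$. By (\ref{Dth}), $\pi\Delta_0\theta_j$ and $\pi\Delta_0\theta_j'$ have $\nu=2$ for $j\ne i$, since the remaining terms are divisible by $t_i$. Thus the part $\Delta$ of $\pi\Delta_0$ that preserves $\nu$ is linear over the functions of $u$ and over these $\theta_j,\theta_j'$. Put
\[
c_s=\tfrac12f^i\theta_i^{(s)},\qquad v_s=\partial^su^i\ \ (s\ge1),\qquad y_s=\xi_i^{(s)},\qquad e_s=\eta_i^{(s)},
\]
and let $\bar\partial$ be the derivation that raises $s$ by one. Differentiating a function of $u$ raises $N$. Hence the terms $t_i\beta_i$ and $t_i\eta_i$ in (\ref{Du}) and (\ref{Dxi}) contribute to $\Delta$ only when $t_i$ is differentiated, and all other functions of $u$ may be treated as constants. We obtain
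\begin{align*}
\Delta c_s&=\bar\partial^s(c_0c_1), &\Delta y_s&=\bar\partial^s\big(c_0y_1+\tfrac32c_1y_0+v_0e_0\big),\\
\Delta v_s&=\bar\partial^s(c_0v_1+2c_1v_0), &\Delta e_s&=\bar\partial^s\big(c_0e_1-\tfrac12c_1e_0\big),
\end{align*}
where the auxiliary symbol $v_0$ is set to zero after differentiation. Also $\delta_iv_s=2c_{s+1}$ and $\delta_iy_s=e_s$.

These formulas no longer depend on the pencil. Let $Z_0$ be the kernel of $\delta_i$ in the polynomials in $c,v,y,e$ over $\mathbb C$ with the given $k$. The graded complex is the tensor product of $(Z_0,\Delta)$ with the functions of $u$ and an exterior algebra whose generators raise $p$. It therefore suffices to prove the claim for $Z_0$.

\emph{Step 3.} We use the weight argument familiar from the cohomology of vector fields \cite{Fuks}. The operator $\iota=\partial/\partial c_1$ preserves $Z_0$. The derivation $\iota\Delta+\Delta\iota$ multiplies
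\[
c_s,\quad v_s,\quad y_s,\quad e_s\qquad\text{by}\qquad s-1,\quad s+2,\quad s+\tfrac32,\quad s-\tfrac12 ,
\]
respectively. So only total weight zero contributes. Since $\Delta$ preserves $N$, we treat each $N$ separately.

Let $N\ge1$ and $p\le4$. The factors $c,e$ have total weight at least $-\frac52$, because $c_0$ is odd. So the only other factor is a single $y_0$ or $y_1$. The monomials of weight zero with even $k$ are
\[
c_0e_0y_0,\quad c_0c_1e_0y_0,\quad e_0^3y_0,\quad c_1e_0^3y_0,\quad c_0e_0^2e_1y_0,\quad c_0e_0^3y_1 .
\]
On their span, $\ker\delta_i$ is generated by $c_0e_0^2(e_0y_1-e_1y_0)$. This element has $(p,d,k)=(4,2,4)$, the allowed exception.

Let $N=0$, so that $p\ge k$. If $k=4$ and $p=4$, a cochain $F$ is a polynomial in the $e_s$ alone. The coefficient of $c_0$ in $\Delta F$ is $\bar\partial F$, so there are no nonzero cocycles.

It remains to consider $N=0$, $k=2$. In weight zero the cochains free of $c_1$ form a subcomplex, and $\iota$ identifies the quotient with the same subcomplex. It has six basis elements, and
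\begin{align*}
\Delta(e_0e_1)&=c_0e_1^2+c_0e_0e_2-\tfrac12c_2e_0^2, &\Delta(c_0e_1^2)&=c_0c_2e_0e_1,\\
\Delta(c_2e_0^2)&=c_0c_3e_0^2+2c_0c_2e_0e_1, &\Delta(c_0e_0e_2)&=\tfrac12c_0c_3e_0^2 .
\end{align*}
The dimensions for $p=2,3,4$ are $1,3,2$, and the ranks are $1$ and $2$. So this complex is exact, and the claim is proved.

\emph{Step 4.} For $k>0$ the map $\partial$ is injective on $\cA$. This gives an exact sequence
\[
H^p_d(\cA[\lambda])\to H^p_d(\cF[\lambda])\to H^{p+1}_d(\cA[\lambda]).
\]
Hence $R=(d_2-\lambda d_1)Y$ for some $Y=\sum_{j=0}^r\lambda^jY_j$. We remove $\lambda$ as in \cite{LZ}. The top coefficient gives $d_1Y_r=0$, so $Y_r=d_1W$. If $r>0$, adding $\lambda^{r-1}(d_2-\lambda d_1)W$ to $Y$ lowers $r$. When $r=0$ we have $R=d_2d_1W$.
\end{proof}

The exceptional case does arise in the Jacobi identity, and we must compute it.

\begin{lemma}\label{quartic}
$[Q_i,Q_i]_b=0$ for each $i\in S$.
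\end{lemma}

\begin{proof}
The derivation $D_1$ sends $\xi_i$ to $\eta_i$, and one checks directly that
\begin{equation}\label{X0}
Q_i=d_1X_i,\qquad X_i=\tfrac12\int(u^i\xi_i\eta_i-\alpha_i\xi_i\xi_i').
\end{equation}
Since $d_1$ is the bracket with the degree one part of $P_1+E$, it follows that $d_1[Q_i,Q_i]=0$. The part with $k=4$ is $[Q_i,Q_i]_b$. It is closed, and so equals $d_1Y$ for a bivector $Y$ of degree one with $k=k_i=4$. The only such bivectors are $Y=\int g(u)\xi_i\xi_i'\eta_i^2$.

Set $\theta=0$ and take $u$ constant. Then $d_1Y$ becomes $\frac43g\int\eta_i^3\xi_i'$, while $\frac12[Q_i,Q_i]_b$ becomes (\ref{anomaly}) with $\kappa=1$. The latter vanishes, because (\ref{Qi}) has $a^i_{ii}=\frac12f^i$ and $b^i_{ii}=\frac34f^i$. Hence $g=0$.
\end{proof}

We shall use the following consequence of the gradings. Suppose that $\hP_1=P_1+E$, and that $\hP_2$ has body $P_2$ and part $Q$ of type $(1,2)$. If $Y\in\cI$ has type $(d,k)$, then
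\begin{equation}\label{lowest}
[\hP_a,Y]=d_aY+\text{terms of type greater than }(d+1,k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We look for a pair
\begin{equation}\label{pair}
\hP_1=P_1+E,\qquad \hP_2=P_2+[\hP_1,X],\qquad X\in\cI .
\end{equation}
The conditions $[\hP_1,\hP_1]=[\hP_1,\hP_2]=0$ hold for every $X$. Start with $X=\sum_{i\in S}X_i$, and put $T=[\hP_2,\hP_2]\in\cI$. By Lemma \ref{lead}, $T$ has no part of type $(2,2)$. By Lemma \ref{quartic}, its part of type $(2,4)$ is $\sum_{i\ne j}[Q_i,Q_j]_b$, which is mixed.

Let $T_0$ be the lowest part of $T$, of type $(d,k)>(2,2)$. The Jacobi identity of the Schouten bracket gives $[\hP_1,T]=[\hP_2,T]=0$. So $d_1T_0=d_2T_0=0$ by (\ref{lowest}), and Proposition \ref{vanish} gives $T_0=d_2d_1W$. Put $Y=[\hP_1,W]$, whose lowest type is $(d-1,k)>(1,2)$. Replacing $X$ by $X-\frac12W$ changes $T$ to
\[
T-[\hP_2,Y]+\tfrac14[Y,Y].
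\]
The second term cancels $T_0$ and otherwise contains only higher types. The third has type at least $(2d-2,2k-2)>(d,k)$. Each degree is thus cleared in finitely many steps. In the limit $T=0$, and $h=\diag(t_i)_{i\in S}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The set $S$ is invariant because $h$ transforms by congruence. Conversely, bring two extensions with the same $S$ to the form (\ref{normal}). By Lemma \ref{lead} their second bivectors $\hP_2$ and $\tilde P_2$ have the same part of type $(1,2)$.

Let $R_0$ be the lowest part of $R=\tilde P_2-\hP_2\in\cI$, of type $(d,k)>(1,2)$. From $[\hP_1,R]=0$ and $[\tilde P_2+\hP_2,R]=0$ we get $d_1R_0=d_2R_0=0$. Hence $R_0=d_2d_1W$. The vector field $Y=[\hP_1,W]$ has lowest type $(d-1,k)>(0,2)$. So $\exp[Y,\cdot\,]$ is a fermionic Miura transformation. It fixes $\hP_1$ and adds to $\hP_2$ the term $R_0$ and higher terms. The product of the successive transformations converges and carries $\hP_2$ to $\tilde P_2$.
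\end{proof}

For one fermion and no dispersion the construction stops at once. By Lemmas \ref{lead} and \ref{quartic}, $P^0_\lambda+Q_i-\lambda E$ is a super Hamiltonian pencil in closed form, for every semisimple pencil (\ref{P0}) and every $i$.

\section{The multicomponent super hierarchies}

We now pass from the operators to the evolution equations. Let $(\hP_1,\hP_2)$ be a regular extension in the form (\ref{normal}).

\begin{theorem}\label{flows}
\begin{itemize}
\item[(a)] Every bosonic vector field $Z$ with $[P_1,Z]=[P_2,Z]=0$ is the body of a unique vector field $\hat Z$ with $[\hP_1,\hat Z]=[\hP_2,\hat Z]=0$.
\item[(b)] Every bosonic Hamiltonian $H$ with $[P_2,[P_1,H]]=0$ is the body of a unique $\hat H$ with $[\hP_2,[\hP_1,\hat H]]=0$.
\item[(c)] These extensions preserve commutativity of flows, involutivity of Hamiltonians, and the recursion relations. That is, $[P_2,H_{r-1}]=[P_1,H_r]$ implies $[\hP_2,\hat H_{r-1}]=[\hP_1,\hat H_r]$.
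\item[(d)] If the flow $-[P_1,H]$ begins with $u^i_t=V^i(u)u^i_x$, then
\begin{equation}\label{Hhat}
\hat H=H+\tfrac12\sum_{i\in S}\int V^i\xi_i\xi_i'+\text{terms in $\cI$ of type greater than }(0,2).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) Look for $\hat Z=Z-[\hP_1,W]$ with $W\in\cI$, starting from $W=0$. Then $[\hP_1,\hat Z]=0$, and the bivector $[\hP_2,\hat Z]\in\cI$ commutes with both $\hP_a$. By Proposition \ref{vanish} its lowest part is $d_2d_1W_0$. Adding $W_0$ to $W$ removes that part, and we iterate. The difference of two solutions lies in $\cI$. Its lowest part is annihilated by $d_1$ and $d_2$, and so vanishes by the case $p=1$ of the proposition.

(b) Apply (a) to $Z=-[P_1,H]$ and put $\hat H=H+W$. Uniqueness follows from (a) and (\ref{exact}).

(c) The vector fields $[\hP_a,\hat H]$ preserve both bivectors. In a recursion relation both Hamiltonians satisfy the hypothesis of (b). The two sides of the extended relation then preserve both bivectors and have the same body, so they agree by (a). In the same way, the commutator of two extended flows is the extension of their commutator. Likewise, $[[\hP_a,\hat H],\hat H']$ satisfies the equation in (b), and so vanishes if its body does.

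(d) In this case the construction gives $W$ of degree at least zero. Its part of type $(0,2)$ is $\frac12\int\xi^TL\xi$, where $L$ is a skew-adjoint matrix operator of degree one. The terms of $[\hP_2,\hat Z]=0$ of degree two that contain neither $\xi$ nor $\theta$ give $Lh_2-h_2L=\diag(V^iu^i_x)$. As for (\ref{comm}), the only solution is $L=\diag(V^i\partial+\frac12V^i_x)$.
\end{proof}

Thus every bi-Hamiltonian hierarchy of a semisimple structure has a bi-superHamiltonian extension for each $S$, and all its conserved Hamiltonians survive. To leading order
\[
\xi_{i,t}=V^i\xi_{i,x}+\tfrac12V^i_x\xi_i ,
\]
so the fermion $\xi_i$ is carried as a half-density along the $i$th characteristic. It acts back on the bosons through (\ref{Hhat}). At $\xi=0$ the original hierarchy is recovered.

In the one-component case $m=n=1$, $f=1$, we have $\alpha=\frac12\theta$, $\beta=\theta'$ and $\phi=0$. With the KdV dispersion the extension is Kupershmidt's pair
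\begin{align*}
\hP_1&=\tfrac12\int(\theta\theta'+\eta^2),\\
\hP_2&=\tfrac12\int\big(u\theta\theta'+u\eta^2+\eta\theta\xi'+\tfrac32\eta\theta'\xi-\tfrac14\theta\theta'''-\eta\eta''\big).
\end{align*}
The Hamiltonian $\hat H=\int(u^3+\frac12u_x^2+3u\xi\xi_x-2\xi\xi_{xxx})$ gives the equations of \cite{K,GO},
\[
u_t=-u_{xxx}+6uu_x+3\xi\xi_{xx},\qquad \xi_t=-4\xi_{xxx}+6u\xi_x+3u_x\xi .
\]
By Theorem \ref{main}, this is the only nontrivial regular extension of the KdV pair, even when nonpolynomial terms of all orders are allowed.

Pairs whose body is not semisimple arise when the fields take values in an algebra, as in the bosonic construction of Strachan and Zuo \cite{SZ}. Let $\mathcal R=\mathcal R_0\oplus\mathcal R_1$ be a finite dimensional unital associative $\mathbb Z_2$-graded algebra, commutative in the ungraded sense. Let $\tau$ be a linear form that vanishes on $\mathcal R_1$ and for which $\tau(rs)$ is nondegenerate. Let $u,\theta$ take values in $\mathcal R_0$ and $\xi,\eta$ in $\mathcal R_1$. Expand the fields in a basis and their duals in the dual basis. Functions of $u$ are defined by Taylor expansion about the joint spectrum, which we assume to lie in $U$.

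For $r\in\mathcal R_0$ put $F^r=\int\tau(rF)$. Since $k$ is even, the variational derivatives of $F$ take values in the correct components of $\mathcal R$, and those of $F^r$ are $r$ times them. Hence $[F^r,G^s]=[F,G]^{rs}$. Every extension in Theorem \ref{main} therefore gives a bi-superHamiltonian pair with $m\dim\mathcal R_0$ bosons and $|S|\dim\mathcal R_1$ fermions. For a polynomial pair no unit is needed. One replaces $\tau(rz_1\cdots z_l)$ by $\langle rz_1,z_2\cdots z_l\rangle$, where $\langle\ ,\ \rangle$ is an even nondegenerate invariant symmetric form and $r$ is an even self-adjoint operator commuting with the multiplications.

The operators of \cite{YOO} are obtained in this way from Kupershmidt's pair, with a factor $r$ in the terms of degree three. In the notation of that paper, take $C$ totally symmetric and define
\[
\mathbf e_\alpha\mathbf e_\beta=\tfrac12\sum_\gamma C_{\alpha\beta\gamma}\mathbf e_\gamma,\qquad
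\mathbf e_\alpha\mathbf f_a=\sum_bL_{\alpha ab}\mathbf f_b,\qquad
\mathbf f_a\mathbf f_b=\sum_\gamma L_{\gamma ab}\mathbf e_\gamma .
\]
Its constraints say that this product is associative and that $r=-(b\oplus\frac14\Lambda)$ commutes with the multiplications.\footnote{The last constraint printed there must be read with a factor $\frac23$ on the right, as its one-component values $C_{111}=2$, $K_{111}=3$ require.} If $\mathcal R_0$ is semisimple, the body is a sum of KdV pairs. Theorem \ref{main} then shows that a regular member of this class is equivalent to uncoupled copies of the KdV and super KdV pairs.

A coupled semisimple example comes from the shallow water equations. In the variables $(\rho,v)$ their Hamiltonian operators are
\[
J_1=\begin{pmatrix}0&\partial\\ \partial&0\end{pmatrix},\qquad
J_2=\begin{pmatrix}\rho\partial+\partial\rho&v\partial\\ \partial v&2\partial\end{pmatrix}.
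\]
Here $u^\pm=v\pm2\sqrt\rho$, $f^\pm=\pm2/\sqrt\rho$ and $V^\pm=v\pm\sqrt\rho$. For $S=\{+\}$ we find $\alpha=\theta_\rho$, $\beta=\theta_\rho'+\theta_v'/\sqrt\rho$ and $\phi=0$, so
\[
Q=\int\Big(\tfrac12(v+2\sqrt\rho)\eta^2+\eta\theta_\rho\xi'+\eta\Big(\theta_\rho'+\frac{\theta_v'}{2\sqrt\rho}\Big)\xi\Big).
\]
With one fermion and no dispersion, (\ref{Hhat}) is exact, since there are no Hamiltonians of degree zero with $k\ge4$. The first two conserved quantities are
\[
\hat H_0=\int\big(\tfrac12\rho v+\tfrac14\xi\xi_x\big),\qquad
\hat H_1=\tfrac12\int\big(\rho v^2+\rho^2+(v+\sqrt\rho)\xi\xi_x\big),
\]
and the flow $-[\hP_2,\hat H_0]=-[\hP_1,\hat H_1]$ is
\begin{align*}
\rho_t&=\big(\rho v+\tfrac12\xi\xi_x\big)_x,\\
v_t&=\Big(\tfrac12v^2+\rho+\frac{\xi\xi_x}{4\sqrt\rho}\Big)_x,\\
\xi_t&=(v+\sqrt\rho)\xi_x+\tfrac12(v+\sqrt\rho)_x\xi .
\end{align*}
Theorems \ref{main} and \ref{flows} extend this system to every bi-Hamiltonian dispersive deformation of the shallow water equations, and also give a version with two fermions.

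\section{The modified super systems}

The super Miura map of \cite{K,YOO} has an analogue for every regular extension. Work near a point where all $u^i\ne0$, so that the metric $u^if^i$ of $P_2$ is nondegenerate. We use the Darboux theorem of \cite{G,DMS,DZ}: a bosonic Poisson bivector with a nondegenerate hydrodynamic leading term is locally Miura equivalent to the constant form of that term in flat coordinates. It gives bosonic fields $v^1,\dots,v^m$ in which the operator of $P_2$ is $\delta_{ij}\partial$.

The substitution $\xi_i=\sqrt{u^i}\,\varepsilon_i$ makes $h_2=1$, and Lemma \ref{darboux} then applies to $\hP_2$. Composing these maps gives a transformation
\[
u^i=u^i(v)+\cdots,\qquad \xi_i=\sqrt{u^i(v)}\,\varepsilon_i+\cdots ,
\]
in which the omitted terms have higher degree or higher order in $\varepsilon$, and which takes $\hP_2$ to the constant operator $\diag(\delta_{ij}\partial,\delta_{ab})$. The flows $-[\hP_2,\hat H_r]$ become
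\begin{equation}\label{mod}
v^i_t=\partial\,\frac{\delta\hat H_r}{\delta v^i},\qquad \varepsilon_{a,t}=\frac{\delta\hat H_r}{\delta\varepsilon_a},
\end{equation}
where $\hat H_r$ is expressed in the new fields. The systems (\ref{mod}) commute whenever their bodies do, and the transformation maps them to the flows of section 4. In the one-component KdV case, Kupershmidt's Miura map is a polynomial transformation of this kind, and (\ref{mod}) is then the super mKdV hierarchy.

\section{Conclusion}

We have classified the regular bi-superHamiltonian extensions of all semisimple bi-Hamiltonian structures with a hydrodynamic leading term. The graded Jacobi identity attaches each fermion to a canonical coordinate and forbids two fermions on the same one. There is no further obstruction and no continuous parameter. Each of the $2^m$ extensions carries the whole bosonic hierarchy and has a modified form.

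The classification is local in the fields and formal in the dispersion, as in the bosonic theory. We have not determined which extensions can be given finite differential order. Bodies that are not semisimple appear here only through the algebra-valued construction and are not classified. Nonlocal operators, and operators with ultralocal terms $\theta\xi\eta$ such as that of the $N=2$ superconformal algebra, lie outside the class considered.

\end{document}
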